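# The smallest singular value of rectangular random matrices: Exact large deviations rates and localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large deviations of the smallest singular value of an $N\times n$ matrix with i.i.d. entries when $n/N\to c\in(0,1)$. The entries need only be centered with finite variance. The rate function is obtained by minimizing the sum of two costs over one real variable. The first is the cost of shortening a fixed combination of finitely many columns, and it carries all the dependence on the law of the entries. The second is explicit and depends on the model only through $c$. It follows that no law has a larger rate than the Gaussian law, and that every law has the Gaussian rate near the edge of the spectrum. Below a threshold, which is positive whenever the law has an atom, the rate is strictly smaller and the least singular vector localizes. For Gaussian scale mixtures, the first cost is the Cramér transform of a squared entry.

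## I. Introduction

Tall random matrices arise whenever a number of unknowns must be recovered from a larger number of linear measurements. Examples include least squares estimation with sensor arrays, multiuser detection, and randomized sketching. In each case, the smallest singular value determines how much noise is amplified in the worst direction.

For large matrices with i.i.d. entries, the typical size of this singular value depends only on the aspect ratio and the variance. Reliability, however, is governed by the rare event that it is much smaller than typical. This event is exponentially unlikely. To our knowledge, when the two dimensions are proportional, its exponent has so far been found only for Gaussian entries. In this paper we find it for every centered law with finite variance.

**Contributions.** We prove a large deviations principle for the smallest singular value and identify its rate function (Theorem 6). We then show that a single threshold separates two regimes (Theorem 10). Above it, the rate is the Gaussian one and the least singular vector is spread out. Below it, the rate is strictly smaller and the vector has a coordinate of order one.

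Our argument has parallels with the analysis of consensus algorithms by Bajović, Moura, Xavier and Sinopoli [1]. They study weighted sums of i.i.d. observations whose weights are random and independent of the data. They condition on the weights and bound the moment generating function for each realization. For the lower bound, they use a separate change of measure for each realization and each time. In our setting a test vector plays the role of the weights, and Lemma 5 uses their convexity inequality. In [1], the bounds place the rate between those of an isolated node and a fusion center. Here, accounting for the volume of the set of weights makes the two bounds meet.

**Related work.** The almost sure limit of the smallest singular value was found in [2] under a fourth moment assumption, and in [3] under finite variance. Exponential tail bounds with unspecified constants were proved in [4], [5], [6] for sub-Gaussian entries, and in [7] without moment assumptions. The Gaussian exponent follows from the explicit eigenvalue density [8]. References [9], [10] find exponents for light-tailed entries when $n$ is fixed or $n=o(N)$. The function $J$ defined below appears there. The singularity probability of square discrete matrices was determined in [11], [12].

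The closest work concerns the *largest* eigenvalue. Guionnet and Husson [13] introduced the method of averaging an exponential tilt over a random direction, and treated sharp sub-Gaussian Wigner and Wishart matrices; see also [14]. References [15], [16] treat more general sub-Gaussian Wigner matrices. They split the direction into a localized and a delocalized part, and [16] restricts the average accordingly and finds a localization transition. We use both ideas. What we add is the reduction to one distinguished column, the explicit two-spike change of measure that attains the upper bound, and the removal of all tail assumptions. Outliers of spiked covariance matrices are classical [17]; we prove the version that we need.

**Notation.** We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_\infty$ for the maximum norm, $\|\cdot\|$ for the spectral norm, and $[r]_+=\max(r,0)$. For a symmetric matrix $A$, $\mu_A$ is its empirical spectral distribution, and $\max(A,\eta)$ is obtained by raising all eigenvalues below $\eta$ to $\eta$. The Kolmogorov distance is $d$. A sequence of events is *negligible* if $\frac1N\log\mathbb P\to-\infty$.

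**Paper organization.** Section II states the problem and Section III gives preliminaries. Section IV presents the main theorem and proves its upper and lower bounds. Section V studies universality and localization, Section VI gives examples, and Section VII concludes. Auxiliary proofs are in the appendices.

## II. Problem setup

**Observation model.** Let $X$ be an $N\times n$ matrix with rows $X_1,\dots,X_N$.

**Assumption 1.** The entries of $X$ are independent copies of a real random variable $\xi$ with $\mathbb E\xi=0$ and $\mathbb E\xi^2=1$. The law of $\xi$ is fixed, and $n/N\to c\in(0,1)$ as $N\to\infty$.

This assumption holds throughout. Let $W=X^\top X/N$. The smallest singular value of $X$ is $\sqrt{N\lambda_{\min}}$, where
$$\lambda_{\min}=\min_{|u|=1}u^\top Wu=\min_{|u|=1}\frac1N\sum_{i=1}^N\langle X_i,u\rangle^2 .$$
For fixed weights $u$, this average has i.i.d. terms, each the square of a weighted sum of i.i.d. variables. The difficulty is that the minimizing weights depend on the data.

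**Rates of large deviations.** Put $\lambda_\pm=(1\pm\sqrt c)^2$. The typical value of $\lambda_{\min}$ is $\lambda_-$. We want to find
$$\lim_{N\to\infty}-\frac1N\log\mathbb P(\lambda_{\min}\le x),\qquad 0<x<\lambda_- .$$
More generally, we seek a large deviations principle (LDP) with speed $N$. This means a lower semicontinuous function $I$ such that the lower limit of $\frac1N\log\mathbb P(\lambda_{\min}\in D)$ is at least $-\inf_DI$ for open $D$, and the upper limit is at most $-\inf_DI$ for closed $D$.

## III. Preliminaries

### A. Weighted sums

For a unit vector $z$ of any finite length, let $S_z=\sum_jz_j\xi_j$, where the $\xi_j$ are independent copies of $\xi$. For $s>0$ define
$$J_z(s)=\sup_{\theta\ge0}\big\{-\theta s-\log\mathbb Ee^{-\theta S_z^2}\big\},\qquad J(s)=\inf_zJ_z(s). \tag{1}$$
Thus $J_z(s)$ is the Cramér rate of the event $|Xz|^2\le sN$. It is convex and nonincreasing, and it vanishes for $s\ge1$.

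**Lemma 2.** Let $\boldsymbol\xi=(\xi_1,\dots,\xi_n)$.

1. $J(s)>0$ for $s<1$, and $J(s')\ge\frac{1-s'}{1-s}J(s)$ for $0<s'<s<1$.
2. For each $K$ there is a function $\omega$ with $\omega(0+)=0$ such that, if $R=|u|^2\le K$, $\|u\|_\infty\le\epsilon$ and $h\in\mathbb R$, then
$$\Big|\mathbb Ee^{-(h+\langle u,\boldsymbol\xi\rangle)^2/2}-(1+R)^{-1/2}e^{-h^2/(2+2R)}\Big|\le\omega(\epsilon).$$
3. $\mathbb E|\boldsymbol\xi^\top B\boldsymbol\xi-\operatorname{tr}B|=o(n)$, uniformly over complex matrices with $\|B\|\le1$. This remains true if $\xi_1$ is replaced by an independent centered variable of variance one.

The proof is in Appendix A.

### B. The bulk of the spectrum

By the Marchenko–Pastur theorem [18, Ch. 3], $\mu_W$ converges weakly in probability to a law $\mu_c$ that has a density and support $[\lambda_-,\lambda_+]$. Its Stieltjes transform $m(\zeta)=\int(\lambda-\zeta)^{-1}d\mu_c(\lambda)$ satisfies
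$$\frac1{m(\zeta)}=\frac1{1+cm(\zeta)}-\zeta. \tag{2}$$
Let $\widetilde X$ be obtained from $X$ by setting to zero each row with $|X_i|^2>2n$, and let $\widetilde W=\widetilde X^\top\widetilde X/N$. Then $\widetilde W\preceq W$ and $\operatorname{tr}\widetilde W\le2n$.

**Lemma 3.** There is a sequence $\delta_N\to0$ such that the complement of
$$\mathcal G=\{d(\mu_W,\mu_c)\le\delta_N,\ d(\mu_{\widetilde W},\mu_c)\le\delta_N\}$$
is negligible.

The proof is in Appendix B.

For $0<x\le\lambda_-$, define
$$\psi_x(r)=\frac12\Big[\frac1r-1-\frac c{r-x}\Big]_+\mathbf 1\{r>x\},\qquad\Psi_x(s)=\int_{-\infty}^s\psi_x(r)\,dr. \tag{3}$$
Let $s_-\le s_+$ be the roots of $r^2-(1+x-c)r+x$. The bracket in (3) equals $(r-s_-)(s_+-r)/(r(r-x))$. For $x<\lambda_-$,
$$x<s_-<1-\sqrt c<s_+<1-c .$$
Hence $\Psi_x$ is Lipschitz and nondecreasing, vanishes up to $s_-$, and is constant from $s_+$ on. As $x$ increases, $\psi_x$ decreases pointwise, $s_-$ increases strictly, and $s_+$ decreases strictly.

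For $x<\lambda_-$, put $R_\pm=s_\pm/x-1$, $U(x)=\int\log(\lambda-x)\,d\mu_c(\lambda)$, and
$$\mathcal E(R)=\tfrac12\big[\log(1+R)-xR-c\log(R/c)-c-cU(x)\big].$$

**Lemma 4.** We have $cm(x)=R_-$, and $\mathcal E(s/x-1)=\Psi_x(s)$ for $s\in[s_-,s_+]$.

*Proof.* By (2), $cm(x)$ is a zero of $\mathcal E'(R)=\frac12[\frac1{1+R}-x-\frac cR]$. These zeros are $R_-<R_+$. As $x\downarrow0$, $R_+$ diverges while $m(x)$ stays bounded. By continuity, $cm(x)=R_-$.

Now regard $\mathcal E(cm(x))$ as a function of $x\in(-\infty,\lambda_-)$. Its derivative is zero, because $\mathcal E'(cm(x))=0$ and $U'=-m$. It tends to zero as $x\to-\infty$. Hence $\mathcal E(R_-)=0$. Finally, the derivative of $s\mapsto\mathcal E(s/x-1)$ on $[s_-,s_+]$ is $\psi_x$. ∎

Both bounds will use the quantities
$$K_N=(2\pi/N)^{n/2}e^{-cNU(x)/2},\qquad\varrho(R)=(2\pi eR/n)^{-n/2}.$$
By Stirling's formula, a sphere of radius $\sqrt R$ in dimension $n-O(1)$ has area $\varrho(R)^{-1}e^{o(N)}$. Substituting the definitions gives
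$$K_N\,\varrho(R)\,(1+R)^{N/2}=\exp\{N(\mathcal E(R)+xR/2)+o(N)\}. \tag{4}$$
Both estimates are uniform for $R$ in compact subsets of $(0,\infty)$.

### C. Two extreme cases: isolation and fusion

If all the weight is on one column, the rate in (1) is $J_{e_1}$, the Cramér transform of $\xi^2$. If the weight is spread evenly over many columns, $S_z$ is nearly Gaussian. The Gaussian rate is $J_{\mathrm G}(s)=\frac12(s-1-\log s)$ for $s\le1$. For one class of laws, every choice of weights lies between these extremes.

**Lemma 5.** Suppose that $\xi=\sqrt V\gamma$, with $\gamma$ standard Gaussian and $V\ge0$ independent of $\gamma$. Then $J_{e_1}\le J_z\le J_{\mathrm G}$ on $(0,1]$ for every $z$. In particular, $J=J_{e_1}$.

*Proof.* Let $\Lambda(\lambda)=\log\mathbb Ee^{\lambda V}$ for $\lambda\le0$. The sum $S_z$ has the law of $\gamma(\sum_jz_j^2V_j)^{1/2}$, so
$$\mathbb Ee^{-\theta S_z^2}=\mathbb E\exp\sum_j\Lambda(-z_j^2\theta\gamma^2).$$
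The weights $z_j^2$ sum to one. The convexity inequality used in [1] gives $\sum_j\Lambda(z_j^2\lambda)\le\Lambda(\lambda)$, since $\Lambda$ is convex and $\Lambda(0)=0$. Jensen's inequality gives $\sum_j\Lambda(z_j^2\lambda)\ge\lambda$. Insert both bounds in (1). ∎

## IV. The rate function for general entries

Define
$$I(x)=\inf_{s>0}\{J(s)+\Psi_x(s)\},\qquad0<x\le\lambda_- . \tag{5}$$
Set $I(x)=+\infty$ for $x>\lambda_-$, and
$$I(0)=-\log\max\{\mathbb P(\xi_1=0),\,\mathbb P(\xi_1=\xi_2)\}.$$

**Theorem 6.** Under Assumption 1, for every $x\in(0,\lambda_-]$,
$$\lim_{N\to\infty}\frac1N\log\mathbb P(\lambda_{\min}\le x)=-I(x). \tag{6}$$
Moreover, $\lambda_{\min}$ satisfies the LDP on $[0,\infty)$ with speed $N$ and rate function $I$.

Formula (5) describes two stages. A combination of a few columns first shrinks to squared length $sN$, at cost $J(s)$. The other columns then bring the smallest eigenvalue down to $x$, at cost $\Psi_x(s)$.

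Taking $s=1$ shows that $I\le I_{\mathrm G}$, where
$$I_{\mathrm G}(x):=\Psi_x(1)=\int_x^{\lambda_-}\frac{\sqrt{(\lambda_--\lambda)(\lambda_+-\lambda)}}{2\lambda}\,d\lambda .$$
The second expression follows by differentiating (3) in $x$ and using $(s_--x)(s_+-x)=cx$. For Gaussian entries $I=I_{\mathrm G}$, because $\int_s^1\psi_x\le J_{\mathrm G}(s)$.

**Lemma 7.** The function $I$ is finite, continuous and strictly decreasing on $(0,\lambda_-]$. It satisfies $I(\lambda_-)=0$ and $I(0+)=I(0)$.

The proof is in Appendix C. In particular, $I>0$ below $\lambda_-$, so Theorem 6 and the Borel–Cantelli lemma recover the limit theorem of [3].

The LDP follows from (6) and Lemma 7. Indeed, by Lemma 3 the event $\lambda_{\min}>\lambda_-+\delta$ is negligible for every $\delta>0$. Together with monotonicity, this gives the bound for closed sets. For $0<x_1<x_2\le\lambda_-$, strict monotonicity gives
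$$\mathbb P(x_1<\lambda_{\min}\le x_2)=e^{-NI(x_2)+o(N)},$$
and continuity then gives the bound for open sets. It remains to prove (6).

### A. Proof of the upper bound

Fix $x\in(0,\lambda_-)$. Call a unit vector $v$ *short* if $v^\top Wv\le x$. We prove a refined bound that will also be used in Section V. For $b\ge0$, put
$$\kappa=\frac{R_+-R_-}{2(1+R_+)},\qquad\Psi^b(s)=\Psi_x(s)+\kappa b^2[s-s_+]_+,\qquad I^b=\inf_{s>0}\{J(s)+\Psi^b(s)\}.$$

**Lemma 8.** Fix $b\ge0$ and $\delta>0$. For every sufficiently small $\epsilon>0$,
$$\limsup_N\tfrac1N\log\mathbb P\big(\text{some short }v\text{ has }\|v\|_\infty\le\epsilon\big)\le-I_{\mathrm G}(x)+\delta, \tag{7}$$
$$\limsup_N\tfrac1N\log\mathbb P\big(\text{some short }v\text{ has }\|v\|_\infty>\max(\epsilon,b)\big)\le-I^b+\delta. \tag{8}$$

With $b=0$, the lemma gives the upper bound in (6), since $I^0=I(x)\le I_{\mathrm G}(x)$.

*Proof.* It suffices to obtain an error $C\delta$, where $C$ depends only on $x,c,b$. Put
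$$\ell=\max_{[R_-,R_+]}\mathcal E',\qquad t_0^2=R_++\frac{2\ell(1+R_+)}x,\qquad\Theta=\frac{\Psi^b(1)}\delta,\qquad M=\frac{2e^\Theta}\delta .$$
We prove (8) in four steps, and then adapt the argument to (7).

*Step 1: An integral over weights with small expectation.* Fix a nonempty set $T$ of at most $\epsilon^{-2}$ columns and a unit vector $z$ supported on $T$. Let
$$y=Xz,\qquad\hat s=\frac1N\sum_i\min(y_i^2,M).$$
Consider the weights $u=az+u'$, where $u'$ is supported off $T$ and
$$|a|\le t_0+1,\qquad R:=|u'|^2\in[R_-/2,\,2R_+],\qquad\|u'\|_\infty\le2t_0\epsilon. \tag{9}$$
Define
$$L_u=(1+R)^{N/2}\exp\Big\{\frac{a^2N\hat s}{2(1+R)}-\frac N2u^\top\widetilde Wu\Big\},\qquad Z=\int L_u\,\varrho(R)\,da\,du',$$
where the integral is over the set (9).

Fix $u$ and $\theta\in[0,\Theta]$. Then $L_ue^{-\theta N\hat s}$ is a product of $N$ i.i.d. factors, one for each row. Use
$$e^{-\langle\widetilde X_i,u\rangle^2/2}\le e^{-\langle X_i,u\rangle^2/2}+\mathbf 1\{|X_i|^2>2n\}.$$
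Condition on $y_i$ and apply Lemma 2(2) with $h=ay_i$. The mean of each factor is then at most
$$\mathbb Ee^{-\theta\min(S_z^2,M)}+C_M\big(\omega(2t_0\epsilon)+\mathbb P(|X_1|^2>2n)\big),$$
where $C_M$ does not depend on $\epsilon$, $T$, $z$ or $N$.

The first term is at most $\mathbb Ee^{-\theta S_z^2}+1/M$. Also $\mathbb Ee^{-\theta S_z^2}\ge e^{-\Theta}$, and $\mathbb P(|X_1|^2>2n)\to0$. So for small $\epsilon$ and large $N$, the mean is at most $e^\delta\,\mathbb Ee^{-\theta S_z^2}$. The integral of $\varrho(R)$ over (9) is at most $e^{o(N)}$. Therefore
$$\mathbb E\big[Ze^{-\theta N\hat s}\big]\le e^{\delta N+o(N)}\big(\mathbb Ee^{-\theta S_z^2}\big)^N. \tag{10}$$

For later use, (4) gives
$$K_NL_u\varrho(R)=\exp\Big\{NF(a,R)-\frac N2u^\top(\widetilde W-x)u+o(N)\Big\}, \tag{11}$$
where
$$F(a,R)=\mathcal E(R)+\frac{a^2}2\Big(\frac{\hat s}{1+R}-x\Big).$$

*Step 2: Scaling a short vector.* Let $v$ be short with $\|v\|_\infty>\max(\epsilon,b)$. Take $T=\{j:|v_j|>\epsilon\}$ and write $v=v_T+v'$. Then $|v_T|\ge b$. In a fixed $N^{-3}$-net of the unit sphere of $\mathbb R^T$, choose a point $z$ nearest to $v_T/|v_T|$. This determines $\hat s$ and $Z$.

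We claim that for some $t\in[0,t_0]$, the numbers
$$a_0=t|v_T|,\qquad R_0=R_-+t^2|v'|^2$$
satisfy $R_0\le R_+$ and
$$F(a_0,R_0)\ge\Psi^b(\hat s). \tag{12}$$

If $\hat s\le s_-$, take $t=0$. Both sides of (12) are then zero.

Otherwise, put $R^*=\min(\hat s,s_+)/x-1$ and take the largest $t\le t_0$ with $R_0\le R^*$. Then
$$F(a_0,R_0)=\mathcal E(R_0)+\frac{a_0^2\,x(R^*-R_0)}{2(1+R_0)}+\frac{a_0^2\,[\hat s-s_+]_+}{2(1+R_0)} .$$
If $R_0<R^*$, then $t=t_0$ and $a_0^2\ge t_0^2-R_+$, so the second term is at least $\ell(R^*-R_0)$. In either case, the first two terms sum to at least $\mathcal E(R^*)=\Psi_x(\hat s)$. If $\hat s>s_+$, then $t^2\ge R_+-R_-$, so the third term is at least $\kappa b^2(\hat s-s_+)$. This proves (12).

*Step 3: A short vector makes the integral large.* Work on $\mathcal G$. Let $W'$ be the principal submatrix of $\widetilde W$ on the complement of $T$. Put $\eta=(\lambda_--x)/2$ and $B=\max(W'-x,\eta)$. By interlacing and Lemma 4,
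$$\tfrac1N\operatorname{tr}B^{-1}=R_-+o(1),\qquad\tfrac1N\log\det B=cU(x)+o(1). \tag{13}$$
For the second identity, the bound $\operatorname{tr}W'\le2n$ controls the large eigenvalues. All error terms in this step are uniform on $\mathcal G$.

Let $w$ be a centered Gaussian vector supported off $T$, with covariance $(NB)^{-1}\preceq(N\eta)^{-1}$. With probability tending to one,
$$\|w\|_\infty\le N^{-1/4},\qquad|\langle w,v'\rangle|\le N^{-1/4},\qquad|w|^2=R_-+o(1).$$
These conditions are invariant under $w\mapsto-w$. So, with probability at least $1/3$, they hold together with $w^\top(\widetilde W-x)v\le0$. Since $\widetilde W\preceq W$ and $v$ is short, every such $w$ satisfies
$$(tv+w)^\top(\widetilde W-x)(tv+w)\le w^\top Bw .$$

Put $u'=tv'+w$, and take any $a$ with $|a-a_0|\le N^{-3}$. Then $u=az+u'$ satisfies (9), with $R=R_0+o(1)$. It is within $O(N^{-3})$ of $tv+w$, and $\|\widetilde W\|\le2n$. By (11) and (12),
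$$K_NL_u\varrho(R)\ge\exp\Big\{N\Psi^b(\hat s)-\frac N2w^\top Bw-o(N)\Big\}.$$
By (13), the Gaussian integral $\int e^{-Nw^\top Bw/2}dw$ equals $K_Ne^{o(N)}$. Integrating over these $a$ and $w$ therefore gives
$$Z\ge e^{N\Psi^b(\hat s)-o(N)}. \tag{14}$$

*Step 4: The union bound.* There are polynomially many pairs $(T,z)$. Fix one, and fix $s\in\{\delta,2\delta,\dots\}$ with $s\le M+\delta$. By (10) and Markov's inequality, the probability that (14) holds with $s-\delta\le\hat s\le s$ is at most
$$\exp\Big\{-N\Big[\Psi^b(s-\delta)+\max_{0\le\theta\le\Theta}\phi(\theta)-\delta-o(1)\Big]\Big\},$$
where $\phi(\theta)=-\theta s-\log\mathbb Ee^{-\theta S_z^2}$.

The function $\phi$ is concave and $\phi(0)=0$. If $\phi(\Theta)<\Theta\delta$, then $\phi(\theta)-\theta\delta$ attains its supremum over $[0,\infty)$ in $[0,\Theta]$. Hence, in all cases,
$$\max_{[0,\Theta]}\phi\ge\min\{J(s+\delta),\,\Theta\delta\}.$$
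Now $\Theta\delta=\Psi^b(1)\ge I^b$, and $\Psi^b$ is nonnegative and Lipschitz. So the bracket above is at least $I^b-C\delta-o(1)$. Summing over $T,z,s$ and using Lemma 3 proves (8).

For (7), repeat Steps 1 and 3 with $T$ empty, $a=0$, no integration in $a$, and $\theta=0$. Take $t^2=R_+-R_-$, so that $R_0=R_+$. Then $\mathbb EZ\le e^{\delta N+o(N)}$. On the other hand, on $\mathcal G$, a short vector with $\|v\|_\infty\le\epsilon$ forces $Z\ge e^{N\mathcal E(R_+)-o(N)}$. Since $\mathcal E(R_+)=I_{\mathrm G}(x)$, Markov's inequality gives (7). ∎

### B. Proof of the lower bound

Fix $0<x<x'\le\lambda_-$, a unit vector $z\in\mathbb R^k$, and $s_1\in[s_-,1]$ with $J_z(s_1)<\infty$. All quantities from Section III-B refer to $x$. We will show that
$$\liminf_N\tfrac1N\log\mathbb P(\lambda_{\min}\le x')\ge-J_z(s_1)-\Psi_x(s_1). \tag{15}$$
The infimum in (5) can be restricted to $[s_-,1]$. So optimizing (15) gives the bound $-I(x)$, and letting $x\uparrow x'$ completes the proof of (6).

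*Step 1: Tilting the distinguished columns.* Fix $\delta>0$. Tilt the law of $S_z$ by $e^{-\theta y^2}$. As $\theta$ grows, the second moment decreases continuously from $1$ to $\operatorname{ess\,inf}S_z^2$. This limit is at most $s_1$, because $J_z(s_1)<\infty$. Choose $\theta\ge0$ so that the second moment is $\min(s_1+\delta,1)$. By (1), the relative entropy of the tilt is at most $J_z(s_1)$.

Now condition the tilted law on a large interval. We obtain a density
$$\nu(y)\propto e^{-\theta y^2}\mathbf 1\{|y|\le M\}$$
with respect to the law of $S_z$, where $M$ is a new constant. For $M$ large, its second moment $s$ and its relative entropy $H$ satisfy
$$s_-<s\le s_1+\delta,\qquad H\le J_z(s_1)+\delta. \tag{16}$$

*Step 2: A change of measure for each weight vector.* Regard $z$ as supported on the first $k$ columns, and let $y=Xz$. Let $Y$ be the matrix formed by $y$ and the last $n-k$ columns of $X$, with rows $Y_i$. The matrix $\overline W=Y^\top Y/N$ is a compression of $W$, so $\lambda_{\min}\le\lambda_{\min}(\overline W)$. Put
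$$s^*=\min(s,s_+),\qquad R=\frac{s^*}x-1,\qquad a=\Big(\frac{(s^*-s_-)(s_+-s^*)}{x(s^*-x)}\Big)^{1/2}.$$
Either $s=x(1+R)$ or $a=0$. Together with Lemma 4, this gives
$$\frac{a^2s}{1+R}=a^2x,\qquad\mathcal E(R)=\Psi_x(s). \tag{17}$$

Let $\mathcal U$ be the set of $u=(a',u')\in\mathbb R\times\mathbb R^{n-k}$ with
$$|a'-a|\le1/N,\qquad\big||u'|^2-R\big|\le1/N,\qquad\|u'\|_\infty\le N^{-1/4}.$$
The last condition removes a vanishing fraction of each sphere, so $\mathcal U$ has volume $\varrho(R)^{-1}e^{o(N)}$. For $u\in\mathcal U$, define
$$f_u(Y_i)=\nu(y_i)\,(1+R)^{1/2}\exp\Big\{\frac{a^2y_i^2}{2(1+R)}-\frac12\langle Y_i,u\rangle^2\Big\},\qquad\frac{d\mathbb Q_u}{d\mathbb P}=\prod_{i=1}^N\frac{f_u(Y_i)}{\mathbb Ef_u(Y_i)} .$$

The functions $f_u$ are uniformly bounded. By Lemma 2(2),
$$\mathbb E[f_u(Y_i)\mid y_i]=\nu(y_i)(1+o(1)),$$
uniformly in $u$ and $y_i$. Thus $\mathbb Ef_u\to1$ and $d\mathbb Q_u/d\mathbb P\le C^N$. It follows that $\mathbb Q_u(\mathcal G)\to1$. Under $\mathbb Q_u$ the rows are i.i.d., so in probability
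$$\frac1N\sum_i\log\nu(y_i)\to H,\qquad\frac1N\sum_iy_i^2\to s. \tag{18}$$
These statements hold uniformly in $u\in\mathcal U$.

*Step 3: The tilt creates an eigenvalue near $x$.* Fix $0<\epsilon<\min(x,x'-x)$. Let $\Pi$ be the spectral projection of $\overline W$ onto $[0,x-\epsilon]$.

**Lemma 9.** There is $\pi_0>0$ such that, uniformly in $u\in\mathcal U$,
$$\mathbb Q_u\big(\lambda_{\min}(\overline W)\le x+\epsilon\big)\ge\pi_0-o(1),\qquad\mathbb E_{\mathbb Q_u}|\Pi u|^2\to0 .$$

The proof is in Appendix D. The lemma does not exclude eigenvalues below $x-\epsilon$. It says only that their eigenvectors are nearly orthogonal to $u$, which is all we need.

*Step 4: Integrating over the weights.* Let $A$ be the event that $\mathcal G$ holds, that $\lambda_{\min}(\overline W)\le x+\epsilon$, and that both averages in (18) are within $\epsilon$ of their limits. For large $N$ and all $u\in\mathcal U$,
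$$\mathbb Q_u(A,\ |\Pi u|^2\le\epsilon)\ge\pi_0/2 .$$
Integrating over $u$ gives
$$\frac{\pi_0}2\operatorname{vol}(\mathcal U)\le\mathbb E\Big[\mathbf 1_A\int_{\mathcal U}\mathbf 1\{|\Pi u|^2\le\epsilon\}\frac{d\mathbb Q_u}{d\mathbb P}\,du\Big]. \tag{19}$$

Put $B=\max(\overline W-x,\epsilon)$. Comparing eigenvalues,
$$u^\top Bu\le u^\top(\overline W-x)u+2\epsilon|u|^2+(x+\epsilon)|\Pi u|^2 .$$
Also $|u|^2=a^2+R+o(1)$. By (17), the terms containing $a^2$ cancel, and on $A$ the integrand in (19) is at most
$$(1+R)^{N/2}\exp\Big\{N\Big(H-\frac{xR}2+C\epsilon+o(1)\Big)-\frac N2u^\top Bu\Big\},$$
with $C$ independent of $\epsilon$.

The function $\log\max(\lambda-x,\epsilon)$ is continuous and bounded below, and it equals $\log(\lambda-x)$ on the support of $\mu_c$. On $\mathcal G$, interlacing therefore gives $\frac1N\log\det B\ge cU(x)-o(1)$. Hence the integral of $e^{-Nu^\top Bu/2}$ over all of $\mathbb R^{n-k+1}$ is at most $K_Ne^{o(N)}$.

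Inserting these bounds in (19) and using (4), we obtain
$$\mathbb P(A)\ge\exp\{-N(H+\mathcal E(R)+C\epsilon+o(1))\}.$$
The event $A$ implies $\lambda_{\min}\le x'$. Let $\epsilon\to0$, use (16) and (17), and let $\delta\to0$. This proves (15), and with it Theorem 6. ∎

## V. Universality and localization

Let $v$ be any measurable choice of a unit eigenvector of $W$ for $\lambda_{\min}$.

**Theorem 10.** There is a threshold $x_*\in[0,\lambda_-)$ with the following properties.

1. If $x_*<x<\lambda_-$, then $I(x)=I_{\mathrm G}(x)$. For every $b>0$, the probability $\mathbb P(\|v\|_\infty>b\mid\lambda_{\min}\le x)$ tends to zero exponentially fast.
2. If $0<x<x_*$, then $I(x)<I_{\mathrm G}(x)$. For some $\epsilon>0$, the probability $\mathbb P(\|v\|_\infty\le\epsilon\mid\lambda_{\min}\le x)$ tends to zero exponentially fast.
3. If $\xi$ has an atom, then $x_*>0$.

*Proof.* By (5),
$$I_{\mathrm G}(x)-I(x)=\sup_{s>0}\Big\{\int_s^\infty\psi_x(r)\,dr-J(s)\Big\}.$$
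This gap is nonnegative and nonincreasing in $x$. For $s\ge1-c$ the integral vanishes, and for $s<1-c$ we have $J(s)\ge J(1-c)>0$. So the gap is zero whenever $I_{\mathrm G}(x)\le J(1-c)$, which holds near $\lambda_-$. Let $x_*$ be the infimum of the points where the gap is zero.

Part 2 now follows from (6) and (7). Part 3 holds because an atom makes $I(0)$ finite, whereas $I_{\mathrm G}(0+)=\infty$.

For part 1, by (6) and (8) it suffices to show that $I^b>I_{\mathrm G}(x)$. Choose $x_1\in(x_*,x)$ and $s'\in(s_+(x),s_+(x_1))$. The gap vanishes at $x_1$. So for $s\le s'$,
$$J(s)\ge\int_s^\infty\psi_{x_1}\ge\int_s^\infty\psi_x+\int_{s'}^\infty\psi_{x_1},$$
and hence $J(s)+\Psi^b(s)\ge I_{\mathrm G}(x)+\int_{s'}^\infty\psi_{x_1}$. For $s\ge s'$,
$$\Psi^b(s)\ge I_{\mathrm G}(x)+\kappa b^2(s'-s_+(x)).$$
Both added terms are positive and independent of $s$. ∎

## VI. Examples

**Gaussian scale mixtures.** This class contains the Laplace law, the Student laws with finite variance, and sparse Gaussian entries. By Lemma 5, no optimization over weights is needed:
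$$I(x)=\inf_{s>0}\Big\{\Psi_x(s)+\sup_{\theta\ge0}\big[-\theta s-\log\mathbb Ee^{-\theta\xi^2}\big]\Big\}.$$
For instance, let $\xi$ be $\mathcal N(0,1/p)$ with probability $p$ and zero otherwise. Then $\mathbb Ee^{-\theta\xi^2}=1-p+p(1+2\theta/p)^{-1/2}$ and $I(0)=-\log(1-p)$.

**Random signs.** If $\xi=\pm1$, a single column is never short, but the difference of two columns can be. For $z=(1,-1)/\sqrt2$ and $s\le1$, we have $J_z(s)=\log2-\mathsf h(s/2)$, where $\mathsf h$ is the binary entropy in nats. Hence
$$I(x)\le\min\{I_{\mathrm G}(x),\ \log2-\mathsf h(s_-/2)\},\qquad I(0)=\log2 .$$
By Theorem 10, $0<x_*<\lambda_-$. The two edges of the spectrum thus behave differently, since the largest eigenvalue of the same matrix has the Gaussian rate at every level [13].

## VII. Conclusion

We found the large deviations rate function of the smallest singular value of a rectangular matrix with centered i.i.d. entries of finite variance. The law of the entries affects the rate only through the cheapest way to shorten a combination of finitely many columns. This mechanism contributes only below a threshold, where the least singular vector localizes.

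We have not evaluated the infimum over weights in (1) in closed form for random signs. The case $c=1$, in which the lower edge is at zero, is not covered by our results.

## Appendix A: Proof of Lemma 2

Write $\xi$ as the sum of a bounded centered variable and a centered variable of small variance. The weighted sums of the first have bounded fourth moments, and those of the second have small variance. So the family $\{S_z^2\}$ is uniformly integrable.

Given $s<1$, choose $K$ with $\mathbb E\min(S_z^2,K)\ge(1+s)/2$ for all $z$. Then
$$\mathbb Ee^{-\theta S_z^2}\le1-\theta(1+s)/2+\theta^2K/2,$$
which gives $J(s)\ge(1-s)^2/(8K)$. The second claim of part 1 follows from convexity of $J_z$ and $J_z(1)=0$.

Part 2 is Lindeberg's central limit theorem, applied to test functions that are uniformly bounded and Lipschitz.

For part 3, the off-diagonal terms have second moment at most $2\sum_{j,k}|B_{jk}|^2\le2n$. For the diagonal terms, split $\xi_j^2-1$ into a bounded centered part and a part that is small in $L^1$. A single exceptional diagonal term contributes $O(1)$. ∎

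## Appendix B: Proof of Lemma 3

Fix $\zeta$ with $\operatorname{Im}\zeta>0$. Let $G=(W-\zeta)^{-1}$, and let $G_i$ be the same resolvent with row $i$ removed. The Sherman–Morrison formula gives
$$\operatorname{tr}G-\operatorname{tr}G_i=-\frac{X_i^\top G_i^2X_i/N}{1+X_i^\top G_iX_i/N}.$$
The modulus of this ratio is at most $1/\operatorname{Im}\zeta$. Since $\operatorname{Im}(\zeta X_i^\top G_iX_i)\ge0$, we also have
$$|1+X_i^\top G_iX_i/N|\ge\operatorname{Im}\zeta/|\zeta|. \tag{20}$$
The same bound holds with $\operatorname{tr}G_i$ in place of the quadratic form. By Lemma 2(3), conditionally on the other rows, the ratio is within $o(1)$ in $L^1$ of a function of $G_i$ alone. This holds uniformly in the other rows.

Expose the rows one at a time. The martingale differences $D_i$ of $\operatorname{tr}G$ are bounded, and $\mathbb E[|D_i|\mid X_1,\dots,X_{i-1}]=o(1)$ uniformly. For every fixed $\beta$, it follows that
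$$\mathbb Ee^{\beta\sum_i|D_i|}=e^{o(N)}.$$
So the event $|\operatorname{tr}G-\mathbb E\operatorname{tr}G|>\delta N$ is negligible for every $\delta>0$.

By the Marchenko–Pastur theorem, $\frac1n\mathbb E\operatorname{tr}G\to m(\zeta)$. Since $\mu_c$ has no atoms, sufficient closeness of Stieltjes transforms at finitely many suitable points forces $d(\mu_W,\mu_c)\le\delta$. Thus $d(\mu_W,\mu_c)>\delta$ is negligible.

The number of rows removed in $\widetilde X$ is binomial with success probability $o(1)$, so it exceeds $\delta N$ only on a negligible event. It bounds the rank of $W-\widetilde W$, and $d(\mu_W,\mu_{\widetilde W})$ is at most this rank divided by $n$. A diagonal argument produces $\delta_N$. ∎

## Appendix C: Proof of Lemma 7

Finiteness and $I(\lambda_-)=0$ follow from $0\le I\le I_{\mathrm G}$. Continuity holds because $x\mapsto\psi_x$ is continuous in $L^1$.

Let $x<x'$, put $\sigma=s_-(x')$, and choose $s'\in(s_-(x),\sigma)$. For $s\ge s'$,
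$$J(s)+\Psi_x(s)\ge J(s)+\Psi_{x'}(s)+\Psi_x(s')\ge I(x')+\Psi_x(s'),$$
and $\Psi_x(s')>0$. For $s\le s'$, Lemma 2(1) gives
$$J(s)\ge J(s')\ge\frac{1-s'}{1-\sigma}J(\sigma).$$
The right side strictly exceeds $I(x')$, because $J(\sigma)\ge I(x')$, $J(\sigma)>0$, and $I(x')$ is finite. Hence $I(x)>I(x')$.

It remains to find $I(0+)$. We have $I(x)\le J_z(s_-)\le-\log\mathbb P(S_z=0)$. The choices $z=e_1$ and $z=(1,-1)/\sqrt2$ give $I(0+)\le I(0)$.

Conversely, $\Psi_x(s)\to\infty$ as $x\downarrow0$ for each $s>0$. Therefore
$$I(0+)\ge J(0+)\ge-\log\lim_{\theta\to\infty}\sup_z\mathbb Ee^{-\theta S_z^2}.$$
Take $\theta_k\to\infty$ and nearly maximizing vectors $z^k$, with coordinates ordered by decreasing modulus. Along a subsequence they converge coordinatewise to some $z$. By Lindeberg's theorem, $S_{z^k}$ converges in law to
$$S=\sum_jz_j\xi_j+(1-|z|^2)^{1/2}\gamma,$$
where $\gamma$ is an independent standard Gaussian. The limit inside the logarithm is therefore at most $\mathbb P(S=0)$.

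If $|z|<1$, this probability is zero. If $z=\pm e_1$, it equals $\mathbb P(\xi_1=0)$. Otherwise $z_1z_2\ne0$. Conditioning on the remaining terms and applying the Cauchy–Schwarz inequality then gives
$$\mathbb P(S=0)\le\sum_r\mathbb P(\xi=r)^2=\mathbb P(\xi_1=\xi_2).$$
Hence $I(0+)\ge I(0)$. ∎

## Appendix D: Proof of Lemma 9

It suffices to treat an arbitrary sequence $u=u_N\in\mathcal U$. Write $Y_1=(y_1,Y')$, $\hat u=u'/|u'|$, and $g=\langle Y',\hat u\rangle$. Since $|y_1|\le M$ on the support of $\nu$, the product of $f_u$ with any fixed polynomial in $(y_1,g)$ is bounded and Lipschitz in $g$, uniformly in $N$.

*Step 1: The two spikes.* By Lindeberg's theorem, under $\mathbb Q_u$ the pair $(y_1,g)$ converges in law, together with its second moments. In the limit, $y_1$ has density $\nu$, and $g$ given $y_1$ is Gaussian with mean $-hy_1$ and variance $1/(1+R)$, where $h=a\sqrt R/(1+R)$. The limiting matrix of second moments is
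$$\Sigma=\begin{pmatrix}s&-hs\\-hs&h^2s+\frac1{1+R}\end{pmatrix}.$$

If $s<s_+$, then $1+R=s/x$ and $h^2s=(s-s_-)(s_+-s)/s$. So $\det\Sigma=x=s_-s_+$ and $\operatorname{tr}\Sigma=s_-+s_+$. If $s\ge s_+$, then $\Sigma=\operatorname{diag}(s,s_-)$. In both cases, one eigenvalue is $s_-$ and the other is at least $s_+$.

Identify $\mathbb R^2$ with the plane spanned by $(1,0)$ and $(0,\hat u)$, which contains $u$. Let $p$ be a unit eigenvector of $\Sigma$, with eigenvalue $\sigma$. We claim that, in Euclidean norm,
$$\mathbb E_{\mathbb Q_u}[\langle p,Y_1\rangle Y_1]=\sigma p+o(1). \tag{21}$$

For components in the plane, this is the convergence of second moments. For the other components, we must show that
$$\mathbb E[f_u\langle p,Y_1\rangle\langle q,Y'\rangle]\to0$$
for every sequence of unit vectors $q\perp\hat u$. Let $D=\{j:|q_j|>N^{-1/8}\}$. Then $|D|\le N^{1/4}$, so $|\hat u_D|\to0$. Removing the coordinates in $D$ from $g$ changes the expectation by $o(1)$.

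After this removal, the contribution of $q_D$ has mean zero by independence. The remaining parts of $g$ and $\langle q,Y'\rangle$ have covariance $-\langle q_D,\hat u_D\rangle\to0$, and their coefficients tend uniformly to zero. By Lindeberg's theorem they are asymptotically independent centered Gaussians. The second is bounded in $L^2$, so the expectation tends to zero. This proves (21).

*Step 2: The spectral measure of $p$.* Let $G=(\overline W-\zeta)^{-1}$ with $\operatorname{Im}\zeta>0$, and let $G_1$ be the resolvent with the first row removed. All expectations below are under $\mathbb Q_u$. The Sherman–Morrison formula and exchangeability give
$$1+\zeta\,\mathbb E[p^\top Gp]=\mathbb E\,\frac{\langle p,Y_1\rangle\,Y_1^\top G_1p}{1+Y_1^\top G_1Y_1/N}.$$

The row $Y_1$ is independent of $G_1$, and its law has a bounded density with respect to its law under $\mathbb P$. By Lemma 2(3) and $\mathbb Q_u(\mathcal G)\to1$, the denominator tends to $1+cm(\zeta)$ in probability. It is bounded away from zero, as in (20). The numerator is bounded in $L^2$, because $f_u\langle p,Y_1\rangle^2$ is bounded and $Y_1$ is isotropic under $\mathbb P$. Finally, $\mathbb E|p^\top(G-G_1)p|=O(1/N)$.

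Combining these facts with (21), the right side equals $\sigma\,\mathbb E[p^\top Gp]/(1+cm(\zeta))+o(1)$. Hence
$$\mathbb E[p^\top Gp]\to\Big(\frac\sigma{1+cm(\zeta)}-\zeta\Big)^{-1}. \tag{22}$$
So the expected spectral measure of $\overline W$ at $p$ converges vaguely to the measure with Stieltjes transform (22).

*Step 3: The part below the bulk.* On $(-\infty,\lambda_-)$, the function (22) is real and meromorphic. Its poles are the solutions of $\zeta(1+cm(\zeta))=\sigma$. The left side is nonpositive for $\zeta\le0$. For $0<\zeta<\lambda_-$, Lemma 4 shows that it equals $s_-(\zeta)$, which is strictly increasing and less than $1-\sqrt c$.

Thus, on $(-\infty,\lambda_-)$, the limiting measure vanishes if $\sigma\ge s_+$. If $\sigma=s_-$, it consists of a single atom at $x$, of some mass $\pi_0>0$.

A spectral measure has total mass one, and it can charge $(x-\epsilon,x+\epsilon)$ only if $\lambda_{\min}(\overline W)\le x+\epsilon$. This gives the first assertion. Neither limiting measure charges $[0,x-\epsilon]$, so $\mathbb E|\Pi p|^2\to0$ for both eigenvectors. Since $u$ is a bounded combination of them, the second assertion follows. ∎
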